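\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate,a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{o_{\Prob}(1)}
\newcommand{\Vup}{\overline{V}}
\newcommand{\Vlo}{\underline{V}}
\newcommand{\Lzr}{\mathcal{L}^{\mathrm{ZR}}}

\begin{document}

\title[Zero-range processes with destruction: a short proof]{A short proof of the hydrodynamic limit for asymmetric zero-range processes with destruction at the origin}
\author{Claude}
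\date{Autonomous unpublished manuscript}

\begin{abstract}
Erignoux, Simon and Zhao identified the hydrodynamic limit of the asymmetric attractive zero-range process on $\Z$ in which particles at the origin are destroyed at a rate of order $N^\beta$. We give an elementary proof of their theorem, for the same class of jump rates and for all $\beta\in\R$ at once. The height function of the process is compared with affine functions on each half-line, and a geometric series gives the fraction of the current that survives the origin. The proof needs no block estimate, Young measure or compactness argument, and it does not assume the hydrodynamic limit of the process without destruction.
\end{abstract}

\maketitle

\section{Introduction}

On the hyperbolic scale, the density of a driven lattice gas is expected to solve a scalar conservation law. Such an equation has many weak solutions, and a derivation from the particle system has to single out the \emph{entropy solution}. A defect at one site raises a second question. It can change the density in a macroscopic region, and one has to find the boundary condition through which it does so.

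For attractive systems, Rezakhanlou \cite{Rez91} answered the first question by deriving Kru\v{z}kov's entropy inequalities \cite{Kru} from a coupling and applying DiPerna's theory of measure-valued solutions \cite{DiP}. Landim \cite{Lan} extended this method to totally asymmetric zero-range processes with a slow site, and Bahadoran \cite{Bah} to systems with open boundaries. In one dimension, Bahadoran, Guiol, Ravishankar and Saada \cite{BGRS} developed another method, which builds the limit from Riemann problems; see \cite{BMRS} for its use with disordered zero-range processes. A third approach works with the height function, whose limit solves a Hamilton--Jacobi equation. Sepp\"al\"ainen \cite{Sep} applied it to the exclusion process with a slow bond, and it is the usual approach to monotone growth models \cite{Rez01,LT,Ler}.

This article concerns the model of Erignoux, Simon and Zhao \cite{ESZ}. Given a non-decreasing Lipschitz rate $g$ and $p>\frac12$, the occupation numbers $(\omega_x)_{x\in\Z}$ evolve by two mechanisms:
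\begin{itemize}
\item site $x$ sends a particle to $x+1$ at rate $pg(\omega_x)$, and to $x-1$ at rate $(1-p)g(\omega_x)$;
\item the origin loses a particle at rate $\alpha N^\beta g(\omega_0)$, where $N$ is the scaling parameter.
\end{itemize}
Their theorem, restated as Theorem \ref{thm:main}, says that the defect is invisible from the left, and that the right half-line receives
\begin{enumerate}[(i)]
\item all of the incoming current if $\beta<0$;
\item the fraction $(2p-1)/(2p-1+\alpha)$ of it if $\beta=0$;
\item none of it if $\beta>0$.
\end{enumerate}
Their proof treats four ranges of $\beta$ separately. It combines Rezakhanlou's theorem with second-class particles, inhomogeneous invariant measures, a microscopic entropy inequality, a one-block estimate and uniqueness of measure-valued solutions. They also give a shorter proof by duality when $g(k)=k$. We know of no other proof for general $g$.

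Our proof uses none of these tools. It rests on one property of a function $V(t,u)$: after the height profile of any equilibrium is subtracted, the value at the apex of a backward cone lies between the extreme values on its base. The height function of the particle system has this property asymptotically, away from the origin (Lemma \ref{lem:micro}). The primitive of an entropy solution has it too (Lemma \ref{lem:entropy}). The property determines $V$ from its initial values and, on the right half-line, its boundary values (Lemma \ref{lem:comp}). Finally, the boundary values are given by a linear relation between currents (Lemma \ref{lem:origin}), which is the only place where the destruction rate enters. Apart from the existence of the solutions named in the theorem, we take from the literature only the construction of the process, its basic coupling and its homogeneous product equilibria.

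Several ideas have earlier sources. Comparing a monotone height function with affine profiles is the strategy of \cite{Rez01,LT,Ler}, and upper and lower limits are used as in Barles and Souganidis \cite{BS}. Lemma \ref{lem:micro} is a form of the macroscopic stability and finite propagation estimates of \cite{BM,BGRS}. Lemma \ref{lem:comp} is a time-discrete version of the doubling of variables of Crandall and Lions \cite{CL}; that a monotone nonlinearity can make a boundary condition unnecessary is also known, see \cite{CX}. Lemma \ref{lem:entropy} proves directly the part we need of the correspondence between entropy and viscosity solutions \cite{KR,FIM}. The factor in Lemma \ref{lem:origin} is the survival probability computed for independent walks in \cite[Section 5]{ESZ}.

Section \ref{sec:model} contains the definitions and the statement. The three probabilistic lemmas are in Section \ref{sec:prelim}, and the theorem is proved in Section \ref{sec:proof}. Appendix \ref{app:dom} checks that the initial law is dominated by an equilibrium.

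\section{Definitions, notations, and results}\label{sec:model}

\subsection{Zero-range process with destruction}
Fix $\alpha>0$, $\beta\in\R$ and $p\in(\frac12,1]$, and put $q=1-p$ and $\gamma=p-q$. The rate $g:\N\to\R_+$ satisfies, for some constant $a_0$,
\begin{equation}\label{eq:g}
g(0)=0<g(1),\qquad 0\le g(k+1)-g(k)\le a_0\quad\text{for all }k\ge0.
\end{equation}
For $\omega\in\N^\Z$, let $\omega^{x,y}$ be the result of moving one particle from $x$ to $y$, and $\omega^{(0)}$ the result of removing one from the origin. On local Lipschitz functions, set
\begin{align*}
\Lzr f(\omega)&=\sum_{x\in\Z}g(\omega_x)\big\{pf(\omega^{x,x+1})+qf(\omega^{x,x-1})-f(\omega)\big\},\\
\mathcal L_Nf(\omega)&=\Lzr f(\omega)+\alpha N^\beta g(\omega_0)\big\{f(\omega^{(0)})-f(\omega)\big\}.
\end{align*}
As in \cite{ESZ}, the processes and their couplings are constructed by the method of \cite{And}.

\subsection{Invariant measures}
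For $0\le\zeta<g(\infty):=\lim_k g(k)$, let $\bar\nu_\zeta$ be the product measure whose marginals give $k$ a weight proportional to $\zeta^k/g(k)!$, where $g(k)!=g(1)\cdots g(k)$. We use the following standard facts \cite{And}, \cite[Chapter 2]{KL}. The measures $\bar\nu_\zeta$ are invariant for $\Lzr$ and stochastically increasing in $\zeta$. Under $\bar\nu_\zeta$ the mean of $g(\omega_0)$ is $\zeta$, and the mean $R(\zeta)$ of $\omega_0$ defines an increasing bijection from $[0,g(\infty))$ to $\R_+$. Put
\[
\Phi=R^{-1},\qquad \nu_c=\bar\nu_{\Phi(c)},\qquad F=\gamma\Phi .
\]
The flux $F$ is strictly increasing and $F(0)=0$. An ordered coupling of $\nu_c$ and $\nu_{c'}$, together with \eqref{eq:g}, gives
\begin{equation}\label{eq:F}
0\le F(c')-F(c)\le a_0(c'-c)\qquad\text{for }0\le c\le c'.
\end{equation}

\subsection{Entropy solutions}
Let $\rho_0:\R\to\R_+$ be bounded and locally Riemann-integrable. We recall from \cite{ESZ} three notions of solution to $\partial_t\rho+\partial_uF(\rho)=0$. In each, $\rho$ is bounded, measurable and non-negative, and $\rho(t,\cdot)\to\rho_0$ in $L^1$ of every bounded part of the spatial domain as $t\to0$. Test functions $H$ are non-negative, $C^1$ and compactly supported in the open set indicated. By mollification, Lipschitz test functions are then allowed as well.

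\begin{definition}[Whole line]\label{def:line}
A function $\rho$ on $\R_+\times\R$ is an entropy solution if, for every $c\ge0$ and every test function $H$ on $(0,\infty)\times\R$,
\begin{equation}\label{eq:kru}
\iint\big\{|\rho-c|\,\partial_tH+|F(\rho)-F(c)|\,\partial_uH\big\}\,du\,dt\ge0.
\end{equation}
\end{definition}

\begin{definition}[Half-line, prescribed density]\label{def:density}
Let $\varrho:\R_+\to\R_+$ be bounded and measurable. A function $\rho$ on $\R_+^2$ is an entropy solution with boundary density $\varrho$ if there is $M>0$ such that, for both signs, every $c\ge0$ and every test function $H$ on $(0,\infty)\times\R$,
\begin{equation}\label{eq:otto}
\iint_{\R_+^2}\big\{(\rho-c)^\pm\partial_tH+(F(\rho)-F(c))^\pm\partial_uH\big\}\,du\,dt
+M\int_0^\infty H(t,0)(\varrho(t)-c)^\pm\,dt\ge0.
\end{equation}
\end{definition}

\begin{definition}[Half-line, prescribed current]\label{def:current}
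A function $\rho$ on $\R_+^2$ is an entropy solution with boundary current $f:\R_+\to\R_+$ if \eqref{eq:kru} holds for every $c\ge0$ and every test function on $(0,\infty)^2$, and
\[
\lim_{u\to0}\int_0^T|F(\rho(t,u))-f(t)|\,dt=0\qquad\text{for all }T>0.
\]
\end{definition}

\begin{remark}[The primitive of a solution]\label{rem:prim}
In all three cases \eqref{eq:kru} holds in the interior of the domain; for Definition \ref{def:density}, add the two inequalities \eqref{eq:otto}. The choices $c=0$ and $c=\|\rho\|_\infty$ give $\partial_t\rho+\partial_uF(\rho)=0$ in the sense of distributions. Hence there is a Lipschitz function $U$ on the closed domain, the \emph{primitive} of $\rho$, such that
\begin{equation}\label{eq:U}
\partial_uU=-\rho,\qquad \partial_tU=F(\rho)\quad\text{a.e.},\qquad U(0,u)=U_0(u):=-\int_0^u\rho_0(v)\,dv.
\end{equation}
The last equality follows from the initial condition once $U(0,0)=0$ is imposed. As usual, $\rho(t,\cdot)$ at a fixed time means the version that is weakly continuous in $t$, namely $-\partial_uU(t,\cdot)$.

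For almost every $u$ we have $U(t,u)-U_0(u)=\int_0^tF(\rho(s,u))\,ds$ for all $t$. Letting $u\to0$ shows that the trace at the origin of a whole-line solution satisfies
\begin{equation}\label{eq:trace}
U(t,0)=\int_0^tF(\rho(s,0))\,ds;
\end{equation}
compare \cite[Remark 2.1]{ESZ}. This identity determines $\rho(\cdot,0)$ almost everywhere and can serve as its definition. We need no regularity of the trace.
\end{remark}

\subsection{Statement of the main result}
Let $\mu_N$ be the product of the Poisson laws of means $\rho_0(x/N)$, $x\in\Z$. From now on $\omega(t)$ is the process with generator $N\mathcal L_N$ and initial law $\mu_N$.

\begin{theorem}[{Hydrodynamic limit, \cite[Theorem 2.4]{ESZ}}]\label{thm:main}
Let $\rho_L$ be the entropy solution on the whole line. Put $\rho=\rho_L$ for $u<0$ and $\rho=\rho_R$ for $u\ge0$, where
\begin{enumerate}[(i)]
\item if $\beta<0$, $\rho_R=\rho_L$;
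\item if $\beta=0$, $\rho_R$ is the entropy solution with boundary density $\varrho(t)=R\big(\frac{\gamma}{\gamma+\alpha}\Phi(\rho_L(t,0))\big)$;
\item if $\beta>0$, $\rho_R$ is the entropy solution with boundary current $f=0$.
\end{enumerate}
Then, for every $t\ge0$, every continuous compactly supported $H:\R\to\R$ and every $\delta>0$,
\[
\lim_{N\to\infty}\Prob\bigg(\Big|\frac1N\sum_{x\in\Z}H\big(\tfrac xN\big)\omega_x(t)-\int_\R H(u)\rho(t,u)\,du\Big|>\delta\bigg)=0.
\]
\end{theorem}

\begin{remark}
The existence of these solutions is classical \cite{Kru,Ott,MNRR,Bah} and, as in \cite{ESZ}, is taken as known. Their uniqueness is not used: it follows from Lemmas \ref{lem:comp}--\ref{lem:bdry}. The proof also covers $\alpha=0$, with the conclusion of case (i).
\end{remark}

\section{Preliminary results}\label{sec:prelim}

We introduce the height function in Section \ref{ss:height}, compare it with equilibrium in Section \ref{ss:micro}, and study the origin in Section \ref{ss:origin}. Constants $C$ do not depend on $N$ or on lattice sites. The symbol $\op$ stands for a term that tends to $0$ in probability as $N\to\infty$.

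\subsection{The height function}\label{ss:height}
The \emph{equilibrium process of density $c$} is the process $\xi$ with generator $N\Lzr$ and initial law $\nu_c$. In the \emph{basic coupling} of $\omega$ and $\xi$, each jump is made by both processes at the smaller of their two rates, and by the process with the larger rate alone at the difference of the rates. Destruction acts on $\omega$ only. Since $g$ is non-decreasing, this coupling preserves the order $\omega\le\xi$.

By Lemma \ref{lem:dom}, $\mu_N$ is dominated by $\nu_{\rho^\star}$ for some $\rho^\star$ independent of $N$. The same is then true of the law of $\omega(t)$, so that for all $t$, $x$ and $u\le v$,
\begin{equation}\label{eq:dom}
\E\,\omega_x(t)\le\rho^\star,\qquad \E\,g(\omega_x(t))\le\Phi(\rho^\star),\qquad
\frac1N\sum_{Nu<x\le Nv}\omega_x(t)\le\rho^\star(v-u)+\op.
\end{equation}

Let $J_x(t)$ be the number of jumps from $x$ to $x+1$ up to time $t$, minus the number of jumps from $x+1$ to $x$. Compensating these jumps gives
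\begin{equation}\label{eq:mart}
J_x(t)=pG_x(t)-qG_{x+1}(t)+\mathfrak M_x(t),\qquad G_x(t):=N\int_0^tg(\omega_x(s))\,ds,
\end{equation}
where the $\mathfrak M_x$ are orthogonal martingales and $\E\,\mathfrak M_x(t)^2=\E[pG_x(t)+qG_{x+1}(t)]\le CNt$.

Define the \emph{height function} by
\[
h_0(0)=0,\qquad h_{x-1}(0)-h_x(0)=\omega_x(0),\qquad h_x(t)=h_x(0)+J_x(t).
\]
If $K(t)$ is the number of particles destroyed up to time $t$, the mass balance at $x$ reads
\begin{equation}\label{eq:grad}
h_{x-1}(t)-h_x(t)=\omega_x(t)+K(t)\one\{x=0\}.
\end{equation}
The rescaled height $V^N(t,u)=N^{-1}h_{\lfloor Nu\rfloor}(t)$ is non-increasing in $u$, and
\begin{equation}\label{eq:incr}
V^N(t,u)-V^N(t,v)=\frac1N\sum_{Nu<x\le Nv}\omega_x(t)\qquad\text{if }u\le v<0\text{ or }0\le u\le v.
\end{equation}
By Chebyshev's inequality and Riemann integrability, $V^N(0,u)=U_0(u)+\op$ for every $u$.

Let $h^c$ be the height function of the equilibrium process of density $c$, and put
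\[
P_c(t,u)=F(c)\,t-cu .
\]

\begin{lemma}[Equilibrium heights]\label{lem:eq}
For all $c,t,A\ge0$,
\[
\sup_{|u|\le A}\big|N^{-1}h^c_{\lfloor Nu\rfloor}(t)-P_c(t,u)\big|=\op.
\]
\end{lemma}

\begin{proof}
In this proof $J_x$ and $\mathfrak M_x$ refer to $\xi$. The variables $\xi_x(t)$ are i.i.d.\ with mean $c$, and $h^c_0(t)=J_0(t)$. By the law of large numbers and monotonicity in $u$,
\[
N^{-1}h^c_{\lfloor Nu\rfloor}(t)=N^{-1}J_0(t)-cu+\op
\]
uniformly on compact sets. It remains to show that $N^{-1}J_0(t)\to F(c)t$. The last display, at times $t$ and $0$, gives $\max_{1\le x\le N}N^{-1}|J_x(t)-J_0(t)|=\op$. Averaging \eqref{eq:mart} over these sites, we get
\[
\frac{J_0(t)}N=\int_0^t\frac1N\sum_{x=1}^N\big\{pg(\xi_x(s))-qg(\xi_{x+1}(s))\big\}\,ds+\frac1{N^2}\sum_{x=1}^N\mathfrak M_x(t)+\op.
\]
The martingale term has second moment $O(N^{-2})$. The integrand tends to $F(c)$ in $L^1$, uniformly in $s$ by stationarity.
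\end{proof}

\subsection{Microscopic comparison with equilibrium}\label{ss:micro}
Put $\sigma=3a_0$. For $0\le s<t$, the backward cone with apex $(t,u)$ has at time $s$ the base
\[
B(s,t,u)=[u-\sigma(t-s),\,u+\sigma(t-s)].
\]

\begin{lemma}\label{lem:micro}
Let $c\ge0$ and $0\le s<t$, and suppose that $B=B(s,t,u)$ does not contain $0$. Then
\[
\inf_{v\in B}(V^N-P_c)(s,v)-\op\le(V^N-P_c)(t,u)\le\sup_{v\in B}(V^N-P_c)(s,v)+\op.
\]
\end{lemma}

\begin{proof}
Take the basic coupling of $\omega$ with the equilibrium process $\xi$ of density $c$, and set
\[
D_x=h_x-h^c_x,\qquad x_0=\lfloor Nu\rfloor,\qquad n=\lfloor\sigma N(t-s)\rfloor,\qquad m=\max_{|x-x_0|\le n}D_x(s).
\]
By Lemma \ref{lem:eq}, the upper bound follows if we show that $\E(D_{x_0}(t)-m)^+\to0$.

For large $N$ the window $|x-x_0|\le n$ avoids the origin, so $D_{x-1}-D_x=\omega_x-\xi_x$ in it. Let $|x-x_0|<n$. The integer $D_x$ increases, by one unit, when $\omega$ alone jumps from $x$ to $x+1$ or $\xi$ alone jumps from $x+1$ to $x$. By \eqref{eq:g}, this happens at rate
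\[
Np\big(g(\omega_x)-g(\xi_x)\big)^++Nq\big(g(\xi_{x+1})-g(\omega_{x+1})\big)^+
\le a_0N\big\{p(D_{x-1}-D_x)^++q(D_{x+1}-D_x)^+\big\}.
\]
Such a step increases $(D_x-m)^+$ only if $D_x\ge m$, and then $(D_{x\pm1}-D_x)^+\le(D_{x\pm1}-m)^+$. Since $m$ is known at time $s$ and $(D_x(s)-m)^+=0$, the functions $b_k(r)=\max_{|x-x_0|\le k}\E(D_x(r)-m)^+$ satisfy
\[
b_k(r)\le a_0N\int_s^rb_{k+1}(r')\,dr'\qquad\text{for }0\le k<n,\quad s\le r\le t.
\]
Moreover $b_n\le CN$ on $[s,t]$, because $(D_x(r)-m)^+$ is at most the number of jumps of the two processes across the bond $(x,x+1)$ during $[s,t]$. Iterating $n$ times,
\[
b_0(t)\le CN\,\frac{(a_0N(t-s))^n}{n!}\le CN\Big(\frac{e\,a_0N(t-s)}{n}\Big)^n .
\]
The ratio in parentheses tends to $e/3<1$, so $b_0(t)\to0$. The lower bound is proved by exchanging the roles of $\omega$ and $\xi$.
\end{proof}

\subsection{The current through the origin}\label{ss:origin}
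Let
\[
\kappa_N=\frac{\gamma}{\gamma+\alpha N^\beta},\qquad \kappa=\lim_{N\to\infty}\kappa_N .
\]
Thus $\kappa$ equals $1$, $\gamma/(\gamma+\alpha)$ or $0$ according as $\beta<0$, $\beta=0$ or $\beta>0$.

\begin{lemma}\label{lem:origin}
For each $t\ge0$ we have $\E|J_0(t)-\kappa_NJ_{-1}(t)|\le C\sqrt N$. Consequently, for $u<0<v$,
\begin{equation}\label{eq:origin}
|V^N(t,v)-\kappa_NV^N(t,u)|\le\rho^\star(v-u)+\op.
\end{equation}
\end{lemma}

\begin{proof}
We omit the time $t$, and write $O(b)$ for a random variable of $L^1$ norm at most $Cb$. For $x\ge0$, mass balance and \eqref{eq:dom} give $J_x=J_0+O(x)$, so \eqref{eq:mart} becomes
\[
pG_x-qG_{x+1}=J_0+O(x+\sqrt N).
\]
Multiply by $\theta^x$, where $\theta=q/p<1$, and sum over $x\ge0$. The left side telescopes to $pG_0$, because $\E G_x\le CN$. Since $p(1-\theta)=\gamma$, we obtain
\begin{equation}\label{eq:G0}
\gamma G_0=J_0+O(\sqrt N).
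\end{equation}
Next, $K=\alpha N^\beta G_0+\mathfrak M$, where $\mathfrak M$ is a martingale with $\E\,\mathfrak M^2=\alpha N^\beta\,\E G_0$. Mass balance at the origin gives
\[
J_{-1}=J_0+\alpha N^\beta G_0+\mathfrak M+O(1).
\]
Multiply this by $\kappa_N$. We have $\kappa_N\alpha N^\beta=(1-\kappa_N)\gamma\le1$, and in particular $\E(\kappa_N\mathfrak M)^2\le\E G_0\le CN$. Hence, by \eqref{eq:G0},
\[
\kappa_NJ_{-1}=\kappa_NJ_0+(1-\kappa_N)\gamma G_0+O(\sqrt N)=J_0+O(\sqrt N).
\]
Finally $h_0=J_0$ and $h_{-1}=J_{-1}+\omega_0(0)$, so \eqref{eq:origin} follows from \eqref{eq:grad} and \eqref{eq:dom}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

In this section $I$ is one of the half-lines $(-\infty,0)$ and $(0,\infty)$. The first two subsections are deterministic.

\subsection{A comparison principle}

\begin{definition}
Let $V:\R_+\times I\to\R$ be bounded on bounded sets, and let $V(t,\cdot)$ be non-increasing and Lipschitz, with a constant independent of $t$. We call $V$ a \emph{subsolution} if
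\[
(V-P_c)(t,u)\le\max_{v\in B(s,t,u)}(V-P_c)(s,v)
\]
whenever $c\ge0$, $0\le s<t$ and $B(s,t,u)\subset I$. We call it a \emph{supersolution} if the reverse inequality holds with $\min$ in place of $\max$.
\end{definition}

\begin{lemma}[Comparison]\label{lem:comp}
Let $V$ be a subsolution and $W$ a supersolution on $I$, with $V(0,\cdot)\le W(0,\cdot)$. If $I=(0,\infty)$, assume also that $V(t,0+)\le W(t,0+)$ for all $t$. Then $V\le W$.
\end{lemma}

\begin{proof}
Fix $t>0$ and $u_0\in I$. For $\eps>0$ put $\psi(z)=(z^+)^2/(2\eps)$ and
\[
\phi(u,v)=\psi(v-u)+\psi(v-u_0),\qquad \Psi(r,u,v)=V(r,u)-W(r,v)-\phi(u,v).
\]
We move the pair $(u,v)$ backwards in time, in steps of length $\tau=t/n$, so that $\Psi$ almost does not decrease.

\smallskip
\emph{Step 1: one move.} Let $r\ge\tau$, and let $u\le v$ be points of $I$ at distance more than $\sigma\tau$ from $0$. Put
\[
c_1=-\partial_u\phi(u,v)=\psi'(v-u),\qquad c_2=\partial_v\phi(u,v)=c_1+\psi'(v-u_0),
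\]
so that $0\le c_1\le c_2$. By definition there are $u',v'\in I$, within $\sigma\tau$ of $u$ and $v$ respectively, such that
\begin{align*}
V(r,u)&\le V(r-\tau,u')+c_1(u'-u)+\tau F(c_1),\\
W(r,v)&\ge W(r-\tau,v')+c_2(v'-v)+\tau F(c_2).
\end{align*}
Since $\psi'$ is $\eps^{-1}$-Lipschitz,
\[
\phi(u',v')\le\phi(u,v)-c_1(u'-u)+c_2(v'-v)+3\sigma^2\tau^2/\eps.
\]
These three inequalities and $F(c_1)\le F(c_2)$ give
\begin{equation}\label{eq:move}
\Psi(r,u,v)\le\Psi(r-\tau,u',v')+3\sigma^2\tau^2/\eps.
\end{equation}
If $u'>v'$, we replace $u'$ by $v'$. This leaves $\phi$ unchanged and does not decrease $V$, so \eqref{eq:move} holds with $u'\le v'$.

\smallskip
\emph{Step 2: iteration.} Start from $(t,u_0,u_0)$, where $\Psi=(V-W)(t,u_0)$. Repeat the move until the time is $0$ or one of the two points is within $\sigma\tau$ of the origin. Call the last triple $(r,u,v)$; both points lie in $I\cap B(0,t,u_0)$. If $\Lambda$ is the Lipschitz constant of $W$ in space, then
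\[
W(r,u)-W(r,v)-\psi(v-u)\le\Lambda^2\eps/2 .
\]
Summing \eqref{eq:move} over at most $t/\tau$ moves, we therefore get
\begin{equation}\label{eq:end}
(V-W)(t,u_0)\le\big[(V-W)(r,u)-\psi(v-u_0)\big]+\Lambda^2\eps/2+3\sigma^2t\tau/\eps.
\end{equation}
For small $\eps$ and $\sigma\tau\le|u_0|/2$, the bracket is at most $\Lambda\sigma\tau$. Indeed, one of the following occurs.
\begin{itemize}
\item $r=0$. Then $(V-W)(r,u)\le0$.
\item $I=(0,\infty)$ and $u\le\sigma\tau$. Then $V(r,u)\le V(r,0+)\le W(r,0+)\le W(r,u)+\Lambda\sigma\tau$.
\item $I=(-\infty,0)$ and $v\ge-\sigma\tau$. Then $\psi(v-u_0)\ge u_0^2/(8\eps)$, which for small $\eps$ exceeds the supremum of $V-W$ on $[0,t]\times(I\cap B(0,t,u_0))$.
\end{itemize}
Let $\tau\to0$ and then $\eps\to0$ in \eqref{eq:end}.
\end{proof}

\subsection{Primitives of entropy solutions}

\begin{lemma}\label{lem:entropy}
Let $\rho$ be an entropy solution whose spatial domain contains $I$. Then its primitive $U$ is both a subsolution and a supersolution on $I$.
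\end{lemma}

\begin{proof}
The required regularity and monotonicity follow from \eqref{eq:U}. Fix $c\ge0$ and $s<t_0$ with $B=B(s,t_0,u_0)\subset I$. By continuity of $U$ we may assume $s>0$. Let $m=\max_B(U-P_c)(s,\cdot)$ and $w=U-P_c-m$. The derivatives $\partial_uw=c-\rho$ and $\partial_tw=F(\rho)-F(c)$ have opposite signs, so by \eqref{eq:F}, almost everywhere,
\begin{equation}\label{eq:cancel}
|\partial_uw|\,\partial_tw+|\partial_tw|\,\partial_uw=0,\qquad|\partial_tw|\le a_0|\partial_uw|.
\end{equation}
The entropy inequality \eqref{eq:kru} reads
\[
\iint\big\{|\partial_uw|\,\partial_tH+|\partial_tw|\,\partial_uH\big\}\,du\,dt\ge0 .
\]
Let $\chi(t,u)=\sigma(t_0-t)-|u-u_0|$, and let $\Delta=\{t\ge s,\ \chi\ge0\}$ be the cone. Choose $H=w^+\chi$ on $\Delta$ and $H=0$ elsewhere. This is a Lipschitz test function, because $w^+$ vanishes on the base of $\Delta$ and $\chi$ vanishes on its sides. By \eqref{eq:cancel}, the terms in which the derivative falls on $w^+$ cancel, and we are left with
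\[
0\le\iint_\Delta w^+\big\{-\sigma|\partial_uw|+|\partial_tw|\big\}\le-(\sigma-a_0)\iint_\Delta w^+|\partial_uw|.
\]
Thus $w^+\partial_uw=0$, and then $w^+\partial_tw=0$, almost everywhere in $\Delta$. So $(w^+)^2$ is constant on $\Delta$. It vanishes on the base, and therefore $w(t_0,u_0)\le0$. For the supersolution property, let $m$ be the minimum and use $w^-$ in place of $w^+$.
\end{proof}

\begin{lemma}[Boundary values]\label{lem:bdry}
The primitive $U$ satisfies $U(t,0)=\int_0^tF(\varrho(s))\,ds$ under Definition \ref{def:density}, and $U(t,0)=\int_0^tf(s)\,ds$ under Definition \ref{def:current}.
\end{lemma}

\begin{proof}
For the second statement, let $u\to0$ in $U(t,u)-U_0(u)=\int_0^tF(\rho(s,u))\,ds$. For the first, let $j$ be the derivative of $U(\cdot,0)$. Take $H(t,u)=\chi(t)(1-|u|/\eps)^+$ in \eqref{eq:otto}, with $0\le\chi\in C_c^\infty(0,\infty)$. Since $z^\pm\ge\pm z$ and $F(\rho)=\partial_tU$,
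\[
\pm\frac1\eps\int_0^\eps\!\!\int_0^\infty\chi\,\big(\partial_tU-F(c)\big)\,dt\,du\le M\int_0^\infty\chi\,(\varrho-c)^\pm\,dt+O(\eps).
\]
Integration by parts in $t$ and continuity of $U$ show that the left side tends to $\pm\int\chi\,(j-F(c))\,dt$ as $\eps\to0$. Hence, for almost every $t$ and all rational $c\ge0$,
\[
\pm\big(j(t)-F(c)\big)\le M(\varrho(t)-c)^\pm .
\]
Letting $c\to\varrho(t)$ gives $j(t)=F(\varrho(t))$.
\end{proof}

\subsection{Upper and lower limits of the height function}
For $t\ge0$ and $u\ne0$, define two deterministic elements of $[-\infty,\infty]$ by
\[
\Vup(t,u)=\inf\big\{a:\Prob(V^N(t,u)>a)\to0\big\},\qquad
\Vlo(t,u)=\sup\big\{a:\Prob(V^N(t,u)<a)\to0\big\}.
\]
Then $\Vlo\le\Vup$, and $V^N(t,u)$ converges in probability wherever the two are equal and finite. At time $0$, both equal $U_0$.

\begin{lemma}\label{lem:limits}
On each half-line, $\Vup$ is a subsolution and $\Vlo$ is a supersolution.
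\end{lemma}

\begin{proof}
By \eqref{eq:incr} and \eqref{eq:dom}, both functions satisfy
\begin{equation}\label{eq:lip}
V(t,v)\le V(t,u)\le V(t,v)+\rho^\star(v-u)\qquad\text{for }u\le v\text{ in }I.
\end{equation}
Lemma \ref{lem:micro} with $s=0$ and $c=0$ gives, for $|u|>\sigma t$,
\[
U_0(u+\sigma t)\le\Vlo(t,u)\le\Vup(t,u)\le U_0(u-\sigma t).
\]
Together with \eqref{eq:lip}, this shows that both functions are bounded on bounded sets.

Now let $B=B(s,t,u)\subset I$, and take a finite grid $(v_i)$ in $B$ of mesh at most $\eps$ that contains both endpoints. Since $V^N(s,\cdot)$ is non-increasing,
\[
\sup_B(V^N-P_c)(s,\cdot)\le\max_i(V^N-P_c)(s,v_i)+c\eps\le\max_B(\Vup-P_c)(s,\cdot)+c\eps+\op.
\]
Apply Lemma \ref{lem:micro} and let $\eps\to0$: this shows that $\Vup$ is a subsolution. The argument for $\Vlo$ is symmetric.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
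Let $U_L$ and $U_R$ be the primitives of $\rho_L$ and $\rho_R$. By Lemma \ref{lem:entropy}, they are both sub- and supersolutions.

\smallskip
\emph{Step 1: left of the origin.} On $(-\infty,0)$, Lemma \ref{lem:comp} requires no boundary condition. With Lemma \ref{lem:limits}, it gives $\Vup\le U_L\le\Vlo$. So $V^N(t,u)\to U_L(t,u)$ in probability for all $t\ge0$ and $u<0$.

\smallskip
\emph{Step 2: right of the origin.} Insert this limit in \eqref{eq:origin}, and let $u\uparrow0$ and $v\downarrow0$. We obtain
\[
\Vup(t,0+)=\Vlo(t,0+)=\kappa\,U_L(t,0).
\]
We also have $U_R(t,0)=\kappa\,U_L(t,0)$. In case (i) this is trivial. In case (ii), $F(\varrho(t))=\kappa F(\rho_L(t,0))$, so it follows from Lemma \ref{lem:bdry} and \eqref{eq:trace}. In case (iii), both sides vanish, by Lemma \ref{lem:bdry} and because $\kappa=0$. Lemma \ref{lem:comp} now gives $\Vup\le U_R\le\Vlo$ on $(0,\infty)$. So $V^N(t,u)\to U_R(t,u)$ in probability for all $t\ge0$ and $u>0$.

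\smallskip
\emph{Step 3: the empirical measure.} By \eqref{eq:incr} and the first two steps, the convergence in the theorem holds for $H=\one_{(a,b]}$ whenever $0\notin[a,b]$. Let $H$ be continuous with support in $(-A,A)$. For every $\eps>0$ there is a linear combination $H_\eps$ of such indicators with
\[
|H-H_\eps|\le\eps\one_{[-A,A]}+\|H\|_\infty\one_{[-\eps,\eps]}.
\]
By \eqref{eq:dom}, replacing $H$ by $H_\eps$ changes the empirical sum by at most $C(\eps+N^{-1})$ in $L^1$. It changes the integral by at most $C\eps$. Let $N\to\infty$ and then $\eps\to0$.
\end{proof}

\appendix

\section{Domination of the initial law}\label{app:dom}

\begin{lemma}\label{lem:dom}
There is $\rho^\star<\infty$ such that $\nu_{\rho^\star}$ stochastically dominates $\mu_N$ for every $N$.
\end{lemma}

\begin{proof}
Fix $\lambda>\sup\rho_0$. It suffices to find $\zeta<g(\infty)$ such that the marginal of $\bar\nu_\zeta$ dominates the Poisson law of mean $\lambda$; then $\rho^\star=R(\zeta)$ works. Recall that one law on $\N$ dominates another if the ratio of their weights is non-decreasing.

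If $g(\infty)=\infty$, take $\zeta=a_0\lambda$. The ratio is proportional to $a_0^k\,k!/g(k)!$, which is non-decreasing because $g(k)\le a_0k$.

If $g(\infty)<\infty$, take $z=1-e^{-\lambda}$ and $\zeta=zg(\infty)$. Since $g(\infty)^k/g(k)!$ is non-decreasing, the marginal dominates the geometric law that gives mass $z^k$ to $[k,\infty)$. This law dominates the Poisson law, because a unit-rate Poisson process can have $k$ or more points in $[0,\lambda]$ only if each of its first $k$ waiting times is at most $\lambda$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{And} E.~D. Andjel. Invariant measures for the zero range process. \emph{Ann. Probab.}, 10(3):525--547, 1982.

\bibitem{Bah} C.~Bahadoran. Hydrodynamics and hydrostatics for a class of asymmetric particle systems with open boundaries. \emph{Comm. Math. Phys.}, 310(1):1--24, 2012.

\bibitem{BGRS} C.~Bahadoran, H.~Guiol, K.~Ravishankar, and E.~Saada. Euler hydrodynamics of one-dimensional attractive particle systems. \emph{Ann. Probab.}, 34(4):1339--1369, 2006.

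\bibitem{BMRS} C.~Bahadoran, T.~Mountford, K.~Ravishankar, and E.~Saada. Hydrodynamics in a condensation regime: the disordered asymmetric zero-range process. arXiv:1801.01654.

\bibitem{BS} G.~Barles and P.~E. Souganidis. Convergence of approximation schemes for fully nonlinear second order equations. \emph{Asymptotic Anal.}, 4(3):271--283, 1991.

\bibitem{BM} M.~Bramson and T.~Mountford. Stationary blocking measures for one-dimensional nonzero mean exclusion processes. \emph{Ann. Probab.}, 30(3):1082--1130, 2002.

\bibitem{CX} H.-B. Chen and J.~Xia. Hamilton--Jacobi equations with monotone nonlinearities on convex cones. arXiv:2206.12537.

\bibitem{CL} M.~G. Crandall and P.-L. Lions. Viscosity solutions of Hamilton--Jacobi equations. \emph{Trans. Amer. Math. Soc.}, 277(1):1--42, 1983.

\bibitem{DiP} R.~J. DiPerna. Measure-valued solutions to conservation laws. \emph{Arch. Rational Mech. Anal.}, 88(3):223--270, 1985.

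\bibitem{ESZ} C.~Erignoux, M.~Simon, and L.~Zhao. Asymmetric attractive zero-range processes with particle destruction at the origin. arXiv:2109.04133.

\bibitem{FIM} N.~Forcadel, C.~Imbert, and R.~Monneau. Germs for scalar conservation laws: the Hamilton--Jacobi equation point of view. arXiv:2407.04318.

\bibitem{KR} K.~H. Karlsen and N.~H. Risebro. A note on front tracking and the equivalence between viscosity solutions of Hamilton--Jacobi equations and entropy solutions of scalar conservation laws. \emph{Nonlinear Anal.}, 50(4):455--469, 2002.

\bibitem{KL} C.~Kipnis and C.~Landim. \emph{Scaling Limits of Interacting Particle Systems}. Springer, 1999.

\bibitem{Kru} S.~N. Kru\v{z}kov. First order quasilinear equations in several independent variables. \emph{Math. USSR-Sb.}, 10(2):217--243, 1970.

\bibitem{Lan} C.~Landim. Hydrodynamical limit for space inhomogeneous one-dimensional totally asymmetric zero-range processes. \emph{Ann. Probab.}, 24(2):599--638, 1996.

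\bibitem{LT} M.~Legras and F.~L. Toninelli. Hydrodynamic limit and viscosity solutions for a 2D growth process in the anisotropic KPZ class. arXiv:1704.06581.

\bibitem{Ler} V.~Lerouvillois. Hydrodynamic limit of a $(2+1)$-dimensional crystal growth model in the anisotropic KPZ class. \emph{Electron. J. Probab.}, 25, no.~76, 2020.

\bibitem{MNRR} J.~M\'alek, J.~Ne\v{c}as, M.~Rokyta, and M.~R\r{u}\v{z}i\v{c}ka. \emph{Weak and Measure-valued Solutions to Evolutionary PDEs}. Chapman and Hall, 1996.

\bibitem{Ott} F.~Otto. Initial-boundary value problem for a scalar conservation law. \emph{C. R. Acad. Sci. Paris S\'er. I}, 322(8):729--734, 1996.

\bibitem{Rez91} F.~Rezakhanlou. Hydrodynamic limit for attractive particle systems on $\Z^d$. \emph{Comm. Math. Phys.}, 140(3):417--448, 1991.

\bibitem{Rez01} F.~Rezakhanlou. Continuum limit for some growth models II. \emph{Ann. Probab.}, 29(3):1329--1372, 2001.

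\bibitem{Sep} T.~Sepp\"al\"ainen. Hydrodynamic profiles for the totally asymmetric exclusion process with a slow bond. \emph{J. Stat. Phys.}, 102:69--96, 2001.

\end{thebibliography}

\end{document}
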